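\documentclass[3p,sort&compress]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\hin}[2]{\left\langle#1,#2\right\rangle}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}

\journal{}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}

\title{An isoperimetric approach to the Toda flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Sun and Wang proved that, under the Jost--Lin--Wang condition, the $\mathrm{SU}(N+1)$ Toda flow with one critical parameter converges for a suitable initial datum. We give a short proof of this theorem, with no sign assumption on the prescribed functions. The planar isoperimetric inequality, applied to superlevel sets, shows that subcritical solutions cannot blow up at a point where the condition holds. A penalization extends this to minimizing sequences, and the flow then converges for a nonempty open set of initial data. The proof uses no rescaling, no classification of entire solutions, no neck estimate and no test functions.
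\end{abstract}

\begin{keyword}
Toda flow \sep global convergence \sep isoperimetric inequality \sep blowup analysis
\MSC[2020] 35B33 \sep 58J35
\end{keyword}

\end{frontmatter}

\section{Introduction}

The $\mathrm{SU}(N+1)$ Toda system couples $N$ Liouville equations through a Cartan matrix. Let $\Sigma$ be a closed connected Riemannian surface with Gaussian curvature $\kappa$, and put $I=\set{1,\dots,N}$. Let $A=(a_{ij})$ be the Cartan matrix, so that $a_{ii}=2$, $a_{ij}=-1$ if $\abs{i-j}=1$, and $a_{ij}=0$ otherwise. Write $A^{-1}=(a^{ij})$. Given $h_i,Q_i\in C^\infty(\Sigma)$ with $\max_\Sigma h_i>0$ and $\rho_i=\int_\Sigma Q_i$, the system reads
\begin{align}\label{eq:system}
-\sum_{j}a^{ij}\Delta u_j=F_i(u):=\frac{\rho_ih_ie^{u_i}}{\int_\Sigma h_ie^{u_i}}-Q_i,\qquad i\in I.
\end{align}
It is the Euler--Lagrange system of
\begin{align*}
J(u)=E(u)+\sum_i\left(\int_\Sigma Q_iu_i-\rho_i\ln\int_\Sigma h_ie^{u_i}\right),\qquad E(u)=\frac12\sum_{i,j}a^{ij}\int_\Sigma\hin{\nabla u_i}{\nabla u_j},
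\end{align*}
on the nonempty open set
\begin{align*}
\mathcal A=\set{u\in H^1(\Sigma,\mathbb R^N):\int_\Sigma h_ie^{u_i}>0\ \text{ for all } i\in I}.
\end{align*}
The system describes holomorphic curves in $\mathbb{CP}^N$ as well as non-abelian Chern--Simons vortices (see \cite{JW,Yang}).

\subsection{Motivations}

Jost and Wang \cite{JW} showed that $J$ is bounded below when all $\rho_i\in(0,4\pi]$. Once some $\rho_k$ equals $4\pi$, coercivity is lost and a minimizer need not exist. For $N=1$, Ding, Jost, Li and Wang \cite{DJLW} found a curvature condition that gives a minimizer. For $N=2$ this was done by Jost, Lin and Wang \cite{JLW} and by Li and Li \cite{LL}, and Sun and Zhu \cite{SZ} allowed the $h_i$ to change sign.

Parabolic methods for $N=1$ were developed by Struwe \cite{Struwe}, Cast\'eras \cite{Cas}, and Li and Zhu \cite{LZ}. For general $N$, Luo, Sun and Wang \cite{LSW} introduced the \emph{Toda flow}
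\begin{align}\label{eq:flow}
\frac{\partial e^{u_i}}{\partial t}=\sum_ja^{ij}\Delta u_j+F_i(u),\qquad i\in I,
\end{align}
and proved its convergence, for a suitable initial datum, when one parameter is critical.

These results in the critical case rest on precise asymptotics. One method \cite{DJLW,LL,SZ,LSW} identifies the bubble, estimates the neck, computes the energy of a blowup sequence, and builds test functions with smaller energy. Another \cite{JLW} excludes blowup of solutions by sharp estimates of the kind proved by Chen and Lin \cite{CLin}. We show that one integral inequality can replace these computations.

\subsection{Main results}

Fix $k\in I$ and assume
\begin{align}\label{eq:rho}
\rho_k=4\pi,\qquad 0<\rho_i<4\pi\quad\text{for } i\neq k.
\end{align}
On $\set{h_k>0}$ define
\begin{align*}
L=\Delta\ln h_k+\sum_ja_{kj}Q_j-2\kappa.
\end{align*}
The lowest energy at which compactness can fail is
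\begin{align*}
\Lambda=\lim_{R\to\infty}\inf\set{J(u):u\in\mathcal A,\ \norm{\nabla u}_2\geq R}\geq\inf_{\mathcal A}J.
\end{align*}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:rho} and that $L>0$ on $\set{h_k>0}$. Then $\inf_{\mathcal A}J<\Lambda$, so there are smooth $u_0\in\mathcal A$ with $J(u_0)<\Lambda$. For every such $u_0$, the Toda flow \eqref{eq:flow} starting from $u_0$ exists for all time and converges in $C^\infty$, as $t\to\infty$, to a smooth solution of \eqref{eq:system}.
\end{theorem}

This contains the main result of Luo, Sun and Wang \cite[Theorem 1.3]{LSW}, which asserts under the same hypotheses that some smooth initial datum has this property. No result of \cite{LSW} is assumed below. We do not recover the explicit lower bound for the blowup energy obtained there, since our proof never needs the value of $\Lambda$.

\subsection{Strategy of proof of Theorem \ref{thm:main}}

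Below the level $\Lambda$ the flow is bounded in $H^1$, and standard arguments give convergence (Section \ref{sec:flow}). The real task is to prove $\inf J<\Lambda$. If this fails, a minimizing sequence concentrates at a point $p$ with $h_k(p)>0$ (Section \ref{sec:partial}). By lowering $h_k$ away from $p$, we force solutions of subcritical systems to concentrate at the same point (Section \ref{sec:gap}).

Suppose $L(p)>0$. Near $p$, the $k$-th component of such a solution yields a strict subsolution, $-\Delta w\leq\lambda e^w-c$, of mass $m\leq8\pi+O(\lambda)$. The isoperimetric inequality gives
\begin{align*}
c\iint_{\set{0<w(x)<w(y)}}e^{w(x)}\dif x\dif y\leq\frac{m(m-8\pi)}{2\lambda}+C.
\end{align*}
The right side is bounded above. But $w$ behaves like $-4\ln\abs x$ in the limit, so by Fatou's lemma the left side tends to infinity (Section \ref{sec:blowup}).

The level set computation is the classical one behind Bol's inequality (see Bandle \cite{Bandle} and Suzuki \cite{Suzuki}, and Ding's lemma in \cite{CL2}). Our contribution is to keep the term containing $c$ and to use its divergence. The penalization is in the spirit of the selection principle of Cicalese and Leonardi \cite{CiLe}. Sections \ref{sec:flow} and \ref{sec:partial} are shortened forms of arguments in \cite{LSW}; for $N=2$ the content of Section \ref{sec:partial} is also in \cite{SZ}.

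\subsection{Notations}

Integrals over $\Sigma$ are taken with respect to the area measure $\mu$. We write $\bar v$ for the mean of $v$ and $\norm v_q$ for its $L^q(\Sigma)$ norm. Constants $C,c>0$ may change from line to line. We call $u$ \emph{normalized} if $\int_\Sigma e^{u_i}=1$ for all $i$. Adding constants to the $u_i$ changes neither $J$ nor \eqref{eq:system}.

We use the Moser--Trudinger inequality of Jost and Wang \cite[Theorem 1.3]{JW}:
\begin{align}\label{eq:JW}
E(u)+4\pi\sum_i\bar u_i\geq-C\qquad\text{for all normalized } u\in H^1(\Sigma,\mathbb R^N).
\end{align}
Its case $N=1$ is the classical inequality \cite{Fontana}
\begin{align}\label{eq:MT}
\ln\int_\Sigma e^v\leq\frac1{16\pi}\norm{\nabla v}_2^2+\bar v+C,\qquad v\in H^1(\Sigma).
\end{align}
In particular, for every $q<\infty$ the map $v\mapsto e^v$ sends bounded sets of $H^1$ to bounded sets of $L^q$, and weakly convergent sequences to strongly convergent ones. We also use the improvement of Chen and Li \cite[Theorem 2.1]{CL1}. Let $\Omega_1,\Omega_2\subset\Sigma$ be open sets at positive distance, and let $\gamma>0$. If $\int_\Sigma e^v=1$ and $\int_{\Omega_1}e^v,\int_{\Omega_2}e^v\geq\gamma$, then
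\begin{align}\label{eq:CL}
0\leq\frac1{24\pi}\norm{\nabla v}_2^2+\bar v+C(\Omega_1,\Omega_2,\gamma).
\end{align}

\section{A priori estimates and global convergence}\label{sec:flow}

In this section we show that a flow line which is bounded in $H^1$ converges. We use only that $A$ is symmetric and positive definite and that $\rho_i>0$.

The flow has the form $\partial_tu=B\Delta u+b$, where $B=\operatorname{diag}(e^{-u_i})A^{-1}$ and $b_i=e^{-u_i}F_i(u)$. The matrix $B$ is similar to a positive definite symmetric matrix, so the system is parabolic in the sense of Petrovskii. Linear Schauder theory therefore applies (\cite{Eidelman}, \cite[Chapter VII]{LSU}): if $B$ and $b$ lie in the parabolic H\"older class $C^{l+\alpha}$ and the eigenvalues of $B$ are at least $c$, the linear Cauchy problem is uniquely solvable in $C^{l+2+\alpha}$, with global and interior estimates. Here $B$ and $b$ contain no derivatives of $u$. The usual contraction and bootstrap arguments thus give two facts.
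\begin{itemize}
\item A smooth $u_0\in\mathcal A$ generates a unique smooth solution in $\mathcal A$, on a maximal interval $[0,T)$.
\item If $u$ is bounded and uniformly H\"older continuous on $[0,T)\times\Sigma$, and $\int_\Sigma h_ie^{u_i}\geq c$ for all $i$, then all derivatives of $u$ are uniformly bounded and $T=\infty$.
\end{itemize}

Put $\zeta_i=e^{u_i/2}\partial_tu_i$ and $Y(t)=\norm{\zeta(t)}_2^2$. Testing \eqref{eq:flow} with $1$ and with $\partial_tu_i$ gives
\begin{align}\label{eq:mono}
\frac{\dif}{\dif t}\int_\Sigma e^{u_i}=0,\qquad\frac{\dif}{\dif t}J(u)=-Y.
\end{align}

\begin{lem}[$H^2$-estimate]\label{lem:H2}
If $\norm{\nabla u(t)}_2$ is bounded on $[0,T)$, then $\int_0^TY\dif t<\infty$, and on $[0,T)$ we have $\int_\Sigma h_ie^{u_i}\geq c$ and $\norm u_{H^2}\leq C$.
\end{lem}

\begin{proof}
The masses are constant, so Jensen's inequality and \eqref{eq:MT} bound $\abs{\bar u_i}$. Hence $u$ is bounded in $H^1$ and $e^{\pm u_i}$ is bounded in every $L^q$, $q<\infty$. It follows that $J(u)\geq-C$, so $C_0:=\int_0^TY\dif t<\infty$. The bound $J(u)\leq J(u_0)$ then gives $\int_\Sigma h_ie^{u_i}\geq c$.

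Let $X=1+\sum_{i,j}a^{ij}\int_\Sigma\Delta u_i\Delta u_j$, so that $\norm u_{H^2}^2\leq CX$. Let $\beta_i=e^{-u_i/2}\nabla F_i(u)$. By H\"older's inequality, $\norm{\beta_i}_2^2\leq C(1+\norm{\nabla u}_4^2)$. Using \eqref{eq:flow}, integration by parts and Young's inequality, we get
\begin{align*}
X'&=2\sum_i\int_\Sigma\left(e^{u_i/2}\zeta_i-F_i\right)\Delta\left(e^{-u_i/2}\zeta_i\right)
=-2\sum_i\int_\Sigma\hin{\nabla\zeta_i+\tfrac12\zeta_i\nabla u_i-\beta_i}{\nabla\zeta_i-\tfrac12\zeta_i\nabla u_i}\\
&\leq-\norm{\nabla\zeta}_2^2+\norm\zeta_4^2\norm{\nabla u}_4^2+C\left(1+\norm{\nabla u}_4^2\right).
\end{align*}
The interpolation inequality $\norm v_4^2\leq C\norm v_2\norm v_{H^1}$ gives $\norm{\nabla u}_4^2\leq CX^{1/2}$ and $\norm\zeta_4^2\leq CY^{1/2}(\norm{\nabla\zeta}_2+Y^{1/2})$. Therefore
\begin{align*}
X'\leq C(1+Y)X,\qquad\text{and so}\qquad X(t)\leq CX(s)\quad\text{for } 0\leq t-s\leq1.
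\end{align*}
For $t\leq1$ take $s=0$. For $t>1$ choose $s\in[t-1,t]$ with $Y(s)\leq C_0$. At time $s$, the functions $\sum_ja^{ij}\Delta u_j=e^{u_i/2}\zeta_i-F_i$ are bounded in $L^{3/2}$. So $u(s)$ is bounded in $W^{2,3/2}\subset L^\infty$, and the same identity now gives $X(s)\leq C$.
\end{proof}

\begin{theorem}\label{thm:flow}
If $\norm{\nabla u(t)}_2$ is bounded on $[0,T)$, then $T=\infty$ and $u(t)$ converges in $C^\infty$ to a solution of \eqref{eq:system}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:H2} and \eqref{eq:flow}, $u$ is bounded in $H^2\subset C^{1/2}$ and $\partial_tu$ is bounded in $L^2$. The inequality $\norm v_\infty^2\leq C\norm v_2\norm v_{H^2}$ gives $\norm{u(t)-u(s)}_\infty\leq C\abs{t-s}^{1/2}$. Hence $T=\infty$ and all derivatives of $u$ are bounded. Choose $t_n\to\infty$ with $Y(t_n)\to0$. Along a subsequence, $u(t_n)$ converges in $C^\infty$ to a solution $u_\infty\in\mathcal A$ of \eqref{eq:system}. Moreover $\mathcal E(t):=J(u(t))-J(u_\infty)$ decreases to $0$. We may assume $\mathcal E>0$, for otherwise the flow is eventually stationary.

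The $L^2$-gradient of $J$ is $\mathcal M(v)=-A^{-1}\Delta v-F(v)$. It is real analytic from $\mathcal A\cap H^2$ to $L^2$. Its derivative at $u_\infty$ is a compact perturbation of $-A^{-1}\Delta$, hence Fredholm of index zero. Under these conditions the \L ojasiewicz--Simon inequality (\cite{Simon}, \cite[Theorem 2]{FM}) provides $\theta\in[1/2,1)$ such that
\begin{align*}
\abs{J(v)-J(u_\infty)}^\theta\leq C\norm{\mathcal M(v)}_2\qquad\text{for all $v$ near $u_\infty$ in $H^2$}.
\end{align*}
The orbit is bounded in $H^3$, so for some $\sigma>0$ this applies to $v=u(t)$ whenever $\norm{u(t)-u_\infty}_2<\sigma$. At such times, since $\mathcal M(u)_i=-e^{u_i}\partial_tu_i$,
\begin{align*}
-\mathcal E'=Y\geq c\norm{\mathcal M(u)}_2\norm{\partial_tu}_2\geq c\,\mathcal E^\theta\norm{\partial_tu}_2 .
\end{align*}
Integrating from $t_n$, we find that, as long as $u$ stays in this $L^2$-ball,
\begin{align*}
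\norm{u(t)-u_\infty}_2\leq\norm{u(t_n)-u_\infty}_2+C\,\mathcal E(t_n)^{1-\theta}.
\end{align*}
The right side tends to $0$ as $n\to\infty$. So for large $n$ the flow never leaves the ball after time $t_n$, and $u(t)\to u_\infty$ in $L^2$. Interpolation gives convergence in $C^\infty$.
\end{proof}

\section{Partial \texorpdfstring{$H^1$}{H1}-estimates}\label{sec:partial}

In this section we describe the sublevel sets of $J$. From now on $A$ is the Cartan matrix and \eqref{eq:rho} holds.

To prove $\inf J<\Lambda$ we may assume that the $Q_i$ are constant. Indeed, solve $-\sum_ja^{ij}\Delta\phi_j=\bar Q_i-Q_i$ and replace $(u_i,h_i,Q_i)$ by $(u_i-\phi_i,h_ie^{\phi_i},\bar Q_i)$. This changes $J$ by a constant, and it preserves $\Lambda-\inf J$, the set $\set{h_k>0}$ and the function $L$. So we take $Q_i=\rho_i/\abs\Sigma$ until the end of the proof of Theorem \ref{thm:gap}. Define
\begin{align*}
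U_i=\sum_ja^{ij}(u_j-\bar u_j),\qquad\text{so that}\qquad u_i=\bar u_i+\sum_ja_{ij}U_j.
\end{align*}

\begin{lem}[Partial $H^1$-estimate]\label{lem:partial}
The functional $J$ is bounded below on $\mathcal A$. If $u\in\mathcal A$ is normalized and $J(u)\leq C_0$, then, with constants depending on $C_0$,
\begin{align*}
\int_\Sigma h_ie^{u_i}\geq c,\quad\bar u_i\leq C\quad(i\in I),\qquad\norm{U_j}_{H^1}\leq C\quad(j\neq k),\qquad\frac14\norm{\nabla u_k}_2^2\leq E(u)\leq C-4\pi\bar u_k.
\end{align*}
\end{lem}

\begin{proof}
For normalized $u$ we have $\int_\Sigma h_ie^{u_i}\leq\max h_i$, and $\bar u_i\leq C$ by Jensen's inequality. Together with \eqref{eq:JW}, this shows that each of the $2N+1$ terms in
\begin{align*}
J(u)=\Big(E(u)+4\pi\sum_i\bar u_i\Big)+\sum_i(\rho_i-4\pi)\bar u_i+\sum_i\Big(-\rho_i\ln\int_\Sigma h_ie^{u_i}\Big)
\end{align*}
is bounded below. If $J(u)\leq C_0$, each is also bounded above. Thus $\int_\Sigma h_ie^{u_i}\geq c$, $\bar u_j\geq-C$ for $j\neq k$, and $E(u)+4\pi\bar u_k\leq C$.

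For $\xi\in\mathbb R^N$, let $\hat\xi$ be obtained by subtracting $\frac12(A\xi)_k$ from the $k$-th entry. Since $a_{kk}=2$,
\begin{align*}
\tfrac12\xi^TA\xi=\tfrac14(A\xi)_k^2+\tfrac12\hat\xi^TA\hat\xi\geq\tfrac14(A\xi)_k^2+c\sum_{j\neq k}\xi_j^2.
\end{align*}
Applied to the components of $\nabla U$, this gives $E(u)\geq\frac14\norm{\nabla u_k}_2^2+c\sum_{j\neq k}\norm{\nabla U_j}_2^2$. By \eqref{eq:MT} we have $\frac14\norm{\nabla u_k}_2^2+4\pi\bar u_k\geq-C$, and the bound on $U_j$ follows.
\end{proof}

\begin{lem}[Concentration]\label{lem:conc}
Let $u^n\in\mathcal A$ be normalized, with $J(u^n)\leq C$ and $\norm{\nabla u^n}_2\to\infty$. Then, along a subsequence, $e^{u_k^n}\dif\mu\rightharpoonup\delta_p$ for a point $p$ with $h_k(p)>0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:partial}, $\bar u_k^n\to-\infty$. Pass to a subsequence along which the probability measures $e^{u_k^n}\dif\mu$ converge weakly. If the support of the limit contained two points, then \eqref{eq:CL} and Lemma \ref{lem:partial} would give $0\leq\frac13\bar u_k^n+C$, which is false for large $n$. So the limit is some $\delta_p$, and $h_k(p)=\lim\int_\Sigma h_ke^{u_k^n}>0$.
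\end{proof}

\section{Blowup analysis}\label{sec:blowup}

In this section we show that solutions with subcritical parameters cannot concentrate where $L>0$. We write $\Delta_0$ for the Euclidean Laplacian and $D_r\subset\mathbb R^2$ for the disc of radius $r$ about the origin.

\begin{lem}[Level set inequality]\label{lem:level}
Let $D\subset\mathbb R^2$ be a disc and let $\lambda,c>0$. Suppose that $w\in C^\infty(\overline D)$ satisfies
\begin{align*}
-\Delta_0w\leq\lambda e^w-c\quad\text{in } D,\qquad w<0\quad\text{on }\partial D.
\end{align*}
Put $m=\lambda\int_{\set{w>0}}e^w\dif x$ and $S(w)=\iint_{\set{0<w(x)<w(y)}}e^{w(x)}\dif x\dif y$. Then
\begin{align*}
c\,S(w)\leq\frac{m(m-8\pi)}{2\lambda}+4\pi\abs D.
\end{align*}
\end{lem}

\begin{proof}
For $t>0$ let $\Phi(t)=-\int_{\set{w>t}}\Delta_0w\dif x$. By Sard's theorem almost every $t$ is a regular value, and then $\Phi(t)=\int_{\set{w=t}}\abs{\nabla w}\dif s\geq0$. Since $\Phi$ is right continuous, $\Phi(t)\geq0$ for all $t>0$. At regular values, the isoperimetric and Cauchy--Schwarz inequalities give
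\begin{align*}
4\pi\abs{\set{w>t}}\leq\Big(\int_{\set{w=t}}\dif s\Big)^2\leq\Phi(t)\int_{\set{w=t}}\frac{\dif s}{\abs{\nabla w}}.
\end{align*}
Multiply by $e^t$ and integrate over $t>0$. By the coarea formula and $\Phi\geq0$,
\begin{align*}
4\pi\int_{\set{w>0}}(e^w-1)\dif x\leq\int_{\set{w>0}}e^w\Phi(w)\dif x\leq\iint_{\set{0<w(x)<w(y)}}e^{w(x)}\left(\lambda e^{w(y)}-c\right)\dif x\dif y\leq\frac{m^2}{2\lambda}-c\,S(w).
\end{align*}
The last step uses the symmetry of $e^{w(x)+w(y)}$. The left side is at least $4\pi m/\lambda-4\pi\abs D$.
\end{proof}

\begin{prop}\label{prop:blowup}
Let $\tau_n\in(0,1]$ tend to $1$, and let $u^n\in\mathcal A$ be smooth normalized solutions of
\begin{align*}
-\sum_ja^{ij}\Delta u^n_j=\tau_nF_i(u^n),\qquad i\in I.
\end{align*}
If $J(u^n)\leq C$ and $e^{u_k^n}\dif\mu\rightharpoonup\delta_p$, then $h_k(p)>0$ and $L(p)\leq0$.
\end{prop}

\begin{proof}
We drop the index $n$; all constants are independent of it. Lemma \ref{lem:partial} gives $h_k(p)>0$. It also gives $\bar u_k\to-\infty$, since otherwise a subsequence of $u_k$ would be bounded in $H^1$ and $e^{u_k}$ could not concentrate. Put $f_i=\tau\rho_ih_ie^{u_i}/\int_\Sigma h_ie^{u_i}$. Then
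\begin{align*}
-\Delta U_i=f_i-\tau Q_i=f_i-\bar f_i,\qquad\abs{f_i}\leq Ce^{u_i},\qquad f_k\dif\mu\rightharpoonup4\pi\delta_p.
\end{align*}
For $j\neq k$, the functions $e^{\abs{U_j}}$ are bounded in every $L^q(\Sigma)$, $q<\infty$, by Lemma \ref{lem:partial}. Let $G$ be the Green function of $-\Delta$ with mean zero. Recall that $G(x,y)+\frac1{2\pi}\ln\operatorname{dist}(x,y)$ is bounded.

\medskip
\noindent\textbf{Step 1.} \emph{$U_k\to4\pi G(\cdot,p)$ locally uniformly on $\Sigma\setminus\set p$.}

Let $K\subset\Sigma\setminus\set p$ be compact. Take a cutoff function $\chi$ which equals $1$ near $p$ and vanishes near $K$, and write
\begin{align*}
U_k(x)=\int_\Sigma G(x,\cdot)\chi f_k+\int_\Sigma G(x,\cdot)(1-\chi)f_k=:V_1(x)+V_2(x).
\end{align*}
Since $G(x,y)\chi(y)$ is continuous on $K\times\Sigma$, we have $V_1\to4\pi G(\cdot,p)$ uniformly on $K$. Also $\sigma:=\norm{(1-\chi)f_k}_1\to0$. As in Brezis and Merle \cite{BM}, Jensen's inequality gives
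\begin{align*}
\int_\Sigma e^{q\abs{V_2}}\leq\sup_y\int_\Sigma e^{q\sigma\abs{G(\cdot,y)}}\leq C\qquad\text{as soon as } q\sigma\leq2\pi.
\end{align*}
So $e^{\abs{U_k}}$ is bounded in $L^q(K)$ for each $q<\infty$, and $e^{u_k}=e^{\bar u_k}\exp\big(\sum_ja_{kj}U_j\big)\to0$ in $L^2(K)$. This holds for every $K$, in particular for the support of $1-\chi$. Hence $(1-\chi)f_k\to0$ in $L^2(\Sigma)$, and $V_2\to0$ uniformly.

\medskip
\noindent\textbf{Step 2.} \emph{The neighbouring components are negligible near $p$.}

Choose isothermal coordinates centered at $p$, in which the metric is $e^\psi\abs{\dif x}^2$, on a closed disc $\overline{D_{r_0}}$ where $h_k>0$. There $4\pi G(x,p)=-2\ln\abs x+O(1)$. Since $f_k>0$ on this disc, $\Delta_0U_k\leq C$. Step 1 and the minimum principle for $U_k-C\abs x^2$ give
\begin{align}\label{eq:lower}
\liminf_{n\to\infty}\min_{\overline{D_r}}U_k\geq-2\ln r-C,\qquad0<r\leq r_0,
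\end{align}
with $C$ independent of $r$. Together with Step 1, this shows that $U_k\geq-C$ on $\Sigma$.

Let $j\neq k$. Since $a_{jk}\leq0$ and $\bar u_j\leq C$, the function $e^{u_j}\leq C\exp\big(\sum_{i\neq k}a_{ji}U_i\big)$ is bounded in $L^2$. Hence $U_j$ is bounded in $H^2\subset L^\infty$. Consequently
\begin{align}\label{eq:profile}
u_i=\bar u_i+a_{ik}U_k+O(1)\qquad\text{uniformly on $\Sigma$, for all } i\in I.
\end{align}
If $\abs{j-k}=1$, then $\abs{f_j}\leq Ce^{-U_k}$, and \eqref{eq:lower} yields
\begin{align}\label{eq:small}
\limsup_{n\to\infty}\max_{\overline{D_r}}\abs{f_j}\leq Cr^2.
\end{align}

\medskip
\noindent\textbf{Step 3.} \emph{$L(p)\leq0$.}

Suppose $L(p)>0$. On $\overline{D_{r_0}}$ put $v=\ln(2f_ke^\psi)$, which differs from $u_k+\ln h_k+\psi$ by a bounded constant. We have $-\Delta u_k=\sum_ja_{kj}(f_j-\tau Q_j)$ and $-\Delta_0\psi=2\kappa e^\psi$. Therefore
\begin{align*}
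-\Delta_0v=e^v-e^\psi\Big(L+\sum_{\abs{j-k}=1}f_j-(1-\tau)\sum_ja_{kj}Q_j\Big).
\end{align*}
By \eqref{eq:small} we can fix a disc $D=D_r$ and $c>0$ such that $-\Delta_0v\leq e^v-c$ in $D$ for large $n$. By \eqref{eq:profile}, $v=\bar u_k+2U_k+O(1)$. So Step 1 lets us fix a constant $M$ such that
\begin{align*}
w:=v-\bar u_k-M<0\qquad\text{on }\partial D.
\end{align*}
Thus Lemma \ref{lem:level} applies to $w$, with $\lambda=e^{\bar u_k+M}\to0$. Outside $D$, Step 1 and \eqref{eq:profile} give $\abs{f_k}\leq C\lambda$. Hence
\begin{align*}
m\leq\int_De^v\dif x=2\int_Df_k\dif\mu=8\pi\tau-2\int_{\Sigma\setminus D}f_k\dif\mu\leq8\pi+C\lambda,
\end{align*}
and the lemma gives $S(w)\leq C$.

On the other hand, by Step 1 there is a constant $C_1$ such that each fixed $x\in D\setminus\set0$ satisfies $\big|w(x)+4\ln\abs x\big|\leq C_1$ for all large $n$. Fix $\delta\in(0,r)$ with $-4\ln\delta>2C_1$. If $\abs x<\delta$ and $0<\abs y<\delta\abs x$, then $0<w(x)<w(y)$ for all large $n$. Fatou's lemma now gives
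\begin{align*}
\liminf_{n\to\infty}S(w)\geq e^{-C_1}\int_{D_\delta}\frac{\pi\delta^2\abs x^2}{\abs x^4}\dif x=\infty,
\end{align*}
a contradiction.
\end{proof}

\section{The energy gap}\label{sec:gap}

In this section we pass from solutions to arbitrary minimizing sequences and finish the proof. The next statement makes no assumption on $L$.

\begin{theorem}\label{thm:gap}
Assume \eqref{eq:rho}. If $\inf_{\mathcal A}J=\Lambda$, then there is a point $p$ with $h_k(p)>0$ and $L(p)\leq0$.
\end{theorem}

\begin{proof}
There are normalized $u^n\in\mathcal A$ with $J(u^n)\to\inf J$ and $\norm{\nabla u^n}_2\to\infty$. By Lemma \ref{lem:conc} we may assume $e^{u_k^n}\dif\mu\rightharpoonup\delta_p$, where $h_k(p)>0$. Choose $\eta\in C^\infty(\Sigma)$ which is positive on $\Sigma\setminus\set p$ and equals $\abs x^4$ in coordinates centered at $p$. Replace $h_k$ by $\tilde h_k=h_k-\eta$, keep $\tilde h_i=h_i$ for $i\neq k$, and mark the resulting objects with a tilde. Then $\tilde h_k(p)>0$, $\tilde L(p)=L(p)$, and on $\tilde{\mathcal A}\subset\mathcal A$,
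\begin{align}\label{eq:penalty}
\tilde J(u)-J(u)=-4\pi\ln\left(1-\frac{\int_\Sigma\eta e^{u_k}}{\int_\Sigma h_ke^{u_k}}\right)\geq0.
\end{align}
For large $n$ we have $u^n\in\tilde{\mathcal A}$, and $\tilde J(u^n)-J(u^n)\to0$. Hence $\inf\tilde J=\inf J$.

For $\epsilon>0$, take a normalized minimizing sequence of $\tilde J+\epsilon E$. Since $\tilde J$ is bounded below, $E$ is bounded along it. It is therefore bounded in $H^1$, by Jensen's inequality and \eqref{eq:MT}. By Lemma \ref{lem:partial}, the integrals $\int_\Sigma\tilde h_ie^{u_i}$ stay away from $0$. A weak limit is thus a normalized minimizer $u^\epsilon\in\tilde{\mathcal A}$. It solves
\begin{align*}
-\sum_ja^{ij}\Delta u^\epsilon_j=\frac1{1+\epsilon}\tilde F_i(u^\epsilon),\qquad i\in I,
\end{align*}
and is smooth by elliptic regularity. As $\epsilon\to0$,
\begin{align*}
\inf J\leq J(u^\epsilon)\leq\tilde J(u^\epsilon)\leq\min\,(\tilde J+\epsilon E)\longrightarrow\inf\tilde J=\inf J.
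\end{align*}
So $\tilde J(u^\epsilon)-J(u^\epsilon)\to0$. Since $\int_\Sigma h_ke^{u^\epsilon_k}\leq\max h_k$, \eqref{eq:penalty} gives $\int_\Sigma\eta e^{u_k^\epsilon}\to0$. This means $e^{u_k^\epsilon}\dif\mu\rightharpoonup\delta_p$. Proposition \ref{prop:blowup}, applied with the functions $\tilde h_i$, yields $L(p)=\tilde L(p)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:gap} gives $\inf J<\Lambda$. Since $J$ is continuous on the open set $\mathcal A$, there are smooth $u_0\in\mathcal A$ with $J(u_0)<\Lambda$. For any of them, \eqref{eq:mono} gives $J(u(t))\leq J(u_0)<\Lambda$ on the maximal interval of existence. By the definition of $\Lambda$, $\norm{\nabla u(t)}_2$ is bounded there, and Theorem \ref{thm:flow} applies.
\end{proof}

\begin{rem}
The global existence theorem \cite[Theorem 1.1]{LSW} was not needed above, but it also follows from Theorem \ref{thm:flow}. It concerns any smooth $u_0\in\mathcal A$, any $\rho_i\in(0,4\pi]$, and any symmetric positive definite matrix $A'\leq A$ in place of $A$. Passing from $A$ to $A'$ can only increase $J$, and the lower bound in Lemma \ref{lem:partial} uses only $0<\rho_i\leq4\pi$. So $\int_0^TY\dif t<\infty$.

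Suppose $T<\infty$. Since $\partial_te^{u_i/2}=\zeta_i/2$, the function $e^{u_i(t)/2}$ converges in $L^2$ as $t\to T$. The limit is nonzero by \eqref{eq:mono}. Hence, for $t$ near $T$, we have $u_i(t)\geq-C$ on a set of area at least $c$. The inequalities of Poincar\'e and Jensen give $\abs{\bar u_i}\leq C(1+\norm{\nabla u_i}_2)$. Then $J(u(t))\leq J(u_0)$ implies $\norm{\nabla u}_2^2\leq C(1+\norm{\nabla u}_2)$, and Theorem \ref{thm:flow} contradicts $T<\infty$.
\end{rem}

\end{document}
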